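# A short proof of the Ciotir–Răşcanu viability theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciotir and Răşcanu characterized, by a contingency condition, the moving closed sets that are viable for an equation driven by fractional Brownian motion with $H>1/2$. We derive their theorem from Young's inequality and the Arzelà–Ascoli theorem in three short lemmas. The key observation is that an approximate solution can be prolonged without increasing the Hölder bound on its error. The diffusion coefficient need not be differentiable. We also make explicit a closedness condition in time, which every viable family satisfies and without which the original statement is false.

## 1. The theorem

Let $B$ be a $k$-dimensional fractional Brownian motion with Hurst parameter $H\in(\frac12,1)$ on a complete probability space. Consider the equation in $\mathbb R^d$

$$X_s=x+\int_t^s b(r,X_r)\,dr+\int_t^s\sigma(r,X_r)\,dB_r,\qquad s\in[t,T],\tag{1}$$

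where the last integral is a pathwise Riemann–Stieltjes integral. We assume that, for some $\beta,\mu\in(0,1]$,

$$\begin{aligned}
|\sigma(s,x)-\sigma(r,y)|&\le M_0\big(|s-r|^\beta+|x-y|\big),\\
|b(s,x)-b(r,y)|&\le L_R\big(|s-r|^\mu+|x-y|\big)\qquad(|x|,|y|\le R),\\
|b(s,x)|&\le L_0(1+|x|).
\end{aligned}\tag{H}$$

The coefficients and the constants $M_0,L_R,L_0$ may be random. Fix $\alpha$ with

$$1-H<\alpha<\nu:=\min\{\tfrac12,\beta,\mu\},\qquad\text{and put }\lambda=1-\alpha.$$

Thus $\nu<\lambda<H$ and $\lambda+\nu>1$.

These assumptions follow from those of Ciotir and Răşcanu [CR]. They require in addition that $\nabla_x\sigma$ exist and be locally Hölder continuous, and they restrict $\alpha$ and $\mu$ further.

Let $K=(K(t))_{t\in[0,T]}$ be a family of nonempty closed subsets of $\mathbb R^d$.

* $K$ is **viable** if, for every $t$ and every $x\in K(t)$, equation (1) has a solution which almost surely lies in $C^\lambda[t,T]$ and satisfies $X_s\in K(s)$ for all $s\in[t,T]$.

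* The **contingency condition** holds if, for every $t<T$ and $x\in K(t)$, there are a random variable $h\in(0,T-t]$ and a process $Q$ such that, almost surely, for all $r,s\in[t,t+h]$,
$$x+b(t,x)(s-t)+\sigma(t,x)(B_s-B_t)+Q(s)\in K(s),\tag{2}$$
$$|Q(s)-Q(r)|\le H_R|s-r|^\lambda,\qquad |Q(s)|\le\tilde H_R(s-t)^{1+\gamma}.\tag{3}$$
The random variables $H_R,\tilde H_R$ and the constant $\gamma\in(0,1)$ depend on $(t,x)$ only through a bound $R\ge|x|$. At $t=T$ there is nothing to require.

* $K$ is **left-closed** if $t_n\uparrow t$, $x_n\in K(t_n)$ and $x_n\to x$ imply $x\in K(t)$.

**Theorem 1.** *$K$ is viable if and only if it is left-closed and the contingency condition holds. In that case one can take $H_R=\tilde H_R=1$ and $\gamma=(\lambda+\nu-1)/2$.*

### Relation to the original statement

The main theorem of [CR] says that viability is equivalent to contingency, and does not mention left-closedness. Left-closedness is automatic for a fixed closed set, or for a family with closed graph, but in general it cannot be omitted. Take $d=1$, $b=\sigma=0$ and

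$$K(t)=\{0\}\quad(t<T/2),\qquad K(t)=\{1\}\quad(t\ge T/2).$$

Contingency holds with $Q=0$ and $h$ small, yet $K$ is not viable.

Theorem 1 gives the equivalence of [CR] for every left-closed family, and shows that no other family is viable. It therefore contains every true case of the original statement.

The proof in [CR] works path by path, so it uses one exceptional null set for all $(t,x)$. Sections 2–4 prove Theorem 1 with that convention. Section 5 is a supplement showing that the null sets may also be allowed to depend on $(t,x)$.

### Earlier work

The only proof I know for general families $K$ is that of [CR]. It uses the fractional calculus of Zähle [Z] and of Nualart and Răşcanu [NuR], and has three parts:

1. estimates for the two integral operators in exponentially weighted fractional Sobolev norms;
2. a construction of approximate solutions by Zorn's lemma;
3. a proof that these form a Cauchy family, based on a stability estimate involving $\nabla_x\sigma$.

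Nie and Răşcanu [NiR] quote the theorem and deduce explicit criteria for particular sets. Melnikov, Mishura and Shevchenko [MMS] give sufficient conditions for smooth sets and mixed equations. Coutin and Marie [CM] use rough path theory to treat autonomous equations and fixed sets. They obtain a characterization for convex sets and a sufficient condition for closed sets.

### What is new

Building approximate solutions and passing to the limit by compactness is the classical route to Nagumo's theorem [N]. For equation (1), the obstacle is to keep a uniform Hölder bound through an uncontrolled number of prolongations. In the arXiv version of [CR], this bound is in fact enlarged at each prolongation, from $B_0$ to $B_0^{(1)}$.

We impose a single condition on the error: its $\nu$-Hölder seminorm is at most $\varepsilon$. Lemma 3 shows that prolongation preserves this condition **with the same $\varepsilon$**. The condition then gives both compactness and the limiting equation. Fractional derivatives, weighted norms, Zorn's lemma and the stability estimate all become unnecessary, and no existence theorem for (1) is assumed.

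The proof also gives more: $\sigma$ need not be differentiable, and a remainder $Q(s)=o(s-t)$ suffices, with no uniformity in $(t,x)$.

The absorption and compactness arguments in Lemmas 1 and 2 are standard techniques for Young equations; see [FV]. Left-closedness is a familiar condition for ordinary differential equations with moving constraints.

## 2. The pathwise statement

In Sections 2 and 3, the coefficients are non-random and $B$ is replaced, in (1) and (2), by an arbitrary path $g\in C^\lambda([0,T];\mathbb R^k)$.

**Theorem 2.** *Under* (H), *the following are equivalent.*

(i) *$K$ is viable.*

(ii) *$K$ is left-closed, and the contingency condition holds with $H_R=\tilde H_R=1$ and $\gamma=(\lambda+\nu-1)/2$.*

(iii) *$K$ is left-closed, and for every $t<T$ and $x\in K(t)$ there are $h\in(0,T-t]$ and $Q\in C^\lambda[t,t+h]$ satisfying* (2) *and $Q(s)=o(s-t)$ as $s\downarrow t$.*

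For a left-closed family, contingency with arbitrary constants lies between (ii) and (iii).

Write $[\,\cdot\,]_J$ for the $\nu$-Hölder seminorm on an interval $J$, and $[\,\cdot\,]_\lambda$ for the $\lambda$-Hölder seminorm on $[0,T]$. We use one fact about integration.

**Young's inequality** ([Y]; [FV, Theorem 6.8]). *If $F\in C^\nu[u,v]$, $g\in C^\lambda$ and $\lambda+\nu>1$, then the Riemann–Stieltjes integral $\int_u^vF\,dg$ exists and*

$$\Big|\int_u^vF\,dg-F_u(g_v-g_u)\Big|\le c_{\lambda,\nu}\,[F]_{[u,v]}\,[g]_\lambda\,(v-u)^{\lambda+\nu}.$$

For such functions this integral agrees with the fractional integral used in [CR]; see [Z].

Put $f=(b,\sigma)$ and $z_s=(s,g_s)$, and let

$$I_{u,v}(X)=\int_u^vf(r,X_r)\,dz_r=\int_u^vb(r,X_r)\,dr+\int_u^v\sigma(r,X_r)\,dg_r.$$

For $J=[a,a']\subset[0,T]$ and $X\in C^\nu(J)$, set $\|X\|_J=|X_a|+[X]_J$. Then, for $w\le u\le v$ in $J$,

$$|I_{u,v}(X)|\le C\,(1+\|X\|_J)\,(v-u)^\lambda,\tag{4}$$

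$$|I_{u,v}(X)-f(w,X_w)(z_v-z_u)|\le C_N\,(v-w)^\nu(v-u)^\lambda\qquad\text{if }\|X\|_J\le N.\tag{5}$$

The constants do not depend on $J$ or $X$. They depend on $g$ only through an upper bound for $[g]_\lambda$.

To see (4), note that by (H) both $\sup_J|f(\cdot,X)|$ and $[\sigma(\cdot,X)]_J$ are at most a constant times $1+\|X\|_J$. Bound the drift integral by the supremum of its integrand times $v-u$, and apply Young's inequality to the other integral.

To see (5), note that by (H) the seminorm $[f(\cdot,X)]_J$ is bounded in terms of $N$. Young's inequality, with integrator $z$, gives the case $w=u$. Replacing $f(u,X_u)$ by $f(w,X_w)$ costs at most $[f(\cdot,X)]_J[z]_\lambda(u-w)^\nu(v-u)^\lambda$.

## 3. Proof of Theorem 2

Fix $t$ and $x\in K(t)$, and let $0\le\varepsilon\le1$. An **$\varepsilon$-path on $[t,\tau]$** is a function $X\in C^\nu[t,\tau]$ with $X_t=x$ and $X_s\in K(s)$ for all $s\in[t,\tau]$, whose error

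$$D_{u,v}=X_v-X_u-I_{u,v}(X)$$

satisfies

$$|D_{u,v}|\le\varepsilon\,(v-u)^\nu\qquad(t\le u\le v\le\tau).\tag{6}$$

The error is additive over adjacent intervals. By (4), a $0$-path is $\lambda$-Hölder. So the $0$-paths on $[t,T]$ are exactly the solutions required for viability.

**Lemma 1 (bound).** *For every $R$ there is $N$, independent of $t,\tau,\varepsilon$, such that every $\varepsilon$-path with $|x|\le R$ satisfies $\|X\|_{[t,\tau]}\le N$.*

*Proof.* Choose $\ell\in(0,1]$ with $C\ell^{\lambda-\nu}\le\frac12$. On a subinterval $J=[a,a']$ of length at most $\ell$, (4) and (6) give

$$[X]_J\le1+\tfrac12\big(1+|X_a|+[X]_J\big).$$

Hence $[X]_J\le3+|X_a|$, and so $3+|X_{a'}|\le2(3+|X_a|)$. Split $[t,\tau]$ into at most $m=\lceil T/\ell\rceil$ such intervals and add their seminorms. This gives $\|X\|_{[t,\tau]}\le2^m(3+R)$. ∎

**Lemma 2 (limits).** *Let $K$ be left-closed. Suppose $X^n$ is an $\varepsilon_n$-path on $[t,\tau_n]$, where $\varepsilon_n\to\varepsilon$ and $\tau_n$ is nondecreasing with limit $\tau$. Then there is an $\varepsilon$-path on $[t,\tau]$.*

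*Proof.* We may assume $\tau>t$. Extend $X^n$ to $[t,\tau]$ by its final value. By Lemma 1 and Arzelà–Ascoli, a subsequence converges uniformly to some $X$ with $\|X\|_{[t,\tau]}\le N$. For $s<\tau$ we have $X_s\in K(s)$ because $K(s)$ is closed. Left-closedness then gives $X_\tau\in K(\tau)$.

Fix $t\le u<v<\tau$ and divide $[u,v]$ into $m$ equal parts. By (5), for $X$ and for every $X^n$, the integral $I_{u,v}$ differs from its left Riemann sum by at most $mC_N(T/m)^{\lambda+\nu}$. This tends to $0$ as $m\to\infty$. For fixed $m$, the Riemann sums converge along the subsequence. Hence $I_{u,v}(X^n)\to I_{u,v}(X)$, and $X$ satisfies (6) for $v<\tau$. The case $v=\tau$ follows by continuity. ∎

**Lemma 3 (prolongation).** *Assume* (iii). *If $\varepsilon>0$ and $\tau<T$, every $\varepsilon$-path on $[t,\tau]$ extends to an $\varepsilon$-path on a longer interval.*

*Proof.* Take $h$ and $Q$ from (iii) at the point $(\tau,X_\tau)$, and set

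$$X_s=X_\tau+f(\tau,X_\tau)(z_s-z_\tau)+Q(s)\in K(s),\qquad \tau<s\le\tau+h.$$

Since $Q(\tau)=0$, the extended path is $\lambda$-Hölder on $[\tau,\tau+h]$ and $\nu$-Hölder on $[t,\tau+h]$. By (4) and (5), there is $C'$ such that for $\tau\le u\le v\le\tau+h$,

$$|D_{u,v}|\le C'(v-u)^\lambda,\qquad |D_{\tau,v}|\le|Q(v)|+C'(v-\tau)^{\lambda+\nu}=o(v-\tau).$$

Because $\lambda>\nu$, we can decrease $h$ so that, for all such $u,v$,

$$|D_{u,v}|\le\varepsilon(v-u)^\nu,\qquad |D_{\tau,v}|\le\varepsilon\,\nu T^{\nu-1}(v-\tau).$$

It remains to check (6) when $u<\tau<v$. The derivative of $r\mapsto r^\nu$ is at least $\nu T^{\nu-1}$ on $(0,T]$. Therefore

$$|D_{u,v}|\le|D_{u,\tau}|+|D_{\tau,v}|\le\varepsilon\big((\tau-u)^\nu+\nu T^{\nu-1}(v-\tau)\big)\le\varepsilon(v-u)^\nu.\qquad∎$$

**(iii) ⇒ (i).** Fix $\varepsilon\in(0,1]$, and consider the set of $\tau\in[t,T]$ for which an $\varepsilon$-path on $[t,\tau]$ exists. This set contains $t$. It contains its supremum by Lemma 2, and the supremum is $T$ by Lemma 3. Now Lemma 2, with $\tau_n=T$ and $\varepsilon_n=1/n$, gives a $0$-path on $[t,T]$.

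**(i) ⇒ (ii).** Let $X$ be a $0$-path on $[t,T]$, where $t<T$, and put

$$Q(s)=X_s-x-f(t,x)(z_s-z_t).\tag{7}$$

Then (2) holds and $Q(t)=0$. Lemma 1 and (5), with $w=t$, give

$$|Q(v)-Q(u)|\le C_N(v-t)^\nu(v-u)^\lambda\qquad(t\le u\le v\le T).$$

Choose $0<h\le\min\{1,T-t\}$ with $C_Nh^\gamma\le1$. Since $\nu>\gamma$ and $\lambda+\nu=1+2\gamma$, both inequalities in (3) hold with constant $1$.

For left-closedness, let $t_n\uparrow s$, $x_n\in K(t_n)$ and $x_n\to y$. Take $0$-paths $X^n$ on $[t_n,T]$ starting from $x_n$. Lemma 1 and (4) give $|X^n_s-x_n|\le C(1+N)(s-t_n)^\lambda\to0$. Hence $y=\lim X^n_s\in K(s)$.

**(ii) ⇒ (iii)** is immediate. This proves Theorem 2. ∎

**Remark.** The deterministic theorem of [CR] assumes $\mu>\lambda$ and lists one more equivalent condition, called tangency. It asks that (2) hold with $Q(s)=\int_t^sU\,dr+\int_t^sV\,dg$, where $U\in C^\lambda$ and $V\in C^{\min\{\beta,\lambda\}}$ vanish at $t$ and have seminorms bounded in terms of $R$. This condition is covered too. Given (i), take $(U,V)=f(\cdot,X)-f(t,x)$ and use Lemma 1, (4) and (H). Conversely, Young's inequality shows that any such $Q$ is $\lambda$-Hölder and $O((s-t)^{\lambda+\nu})$, as (iii) requires.

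## 4. Proof of Theorem 1

Since $\lambda<H$, almost every path of $B$ is $\lambda$-Hölder. Apply Theorem 2 with $g=B(\omega)$ and coefficients $f(\omega,\cdot,\cdot)$. This gives both implications, apart from routine measurability.

If the solution $X$ is a process, so is the function $Q$ in (7). For $h$, take the largest of the numbers $(T-t)/n$ for which (3) holds with constants $1$. This is measurable because $Q$ is continuous.

In the other direction, the solution must be chosen measurably in $\omega$. Under the hypotheses of [CR] there is nothing to choose, since the solution is unique and is a process [NuR]. One can also argue directly under (H). The pairs $(\omega,X)\in\Omega\times C[t,T]$ such that $X$ is a $0$-path for $\omega$ form a product-measurable set. Indeed, the constraint is closed, the Hölder seminorm is lower semicontinuous, and the equation need only be checked at rational times, where the integrals are limits of Riemann sums. Over a complete probability space, a product-measurable set with nonempty sections in a Polish space has a measurable selection [CV, Theorem III.22]. ∎

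## 5. Supplement: null sets depending on the starting point

The definitions can also be read with a separate null set for each $(t,x)$, as in [NiR]. A purely pathwise proof does not cover this reading, because prolongation takes place at random points. Theorem 1 nevertheless remains true.

The proof of necessity is unchanged, since each of its two parts uses at most countably many starting points. Sufficiency follows from the next proposition, with $g=B(\omega)$. Its proof combines the distance argument of Bony and Brezis [Bo, Br] with two devices used in [CM]: the oscillation of $B$, and smooth approximation of the driver.

**Proposition 3.** *Let $K$ be left-closed, and let the contingency condition hold with null sets depending on $(t,x)$. Then, for almost every $\omega$, the family $K$ is viable for the coefficients $f(\omega,\cdot,\cdot)$ and every driver $g\in C^\lambda$.*

*Proof.* We use the law of the iterated logarithm [A]: for fixed $s<T$ and $q\in\mathbb R^k$, almost surely

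$$\limsup_{h\downarrow0}\frac{\langle q,B_{s+h}-B_s\rangle}{h^H\sqrt{2\log\log(1/h)}}=|q|.\tag{8}$$

The cases $q=\pm e_i$ show that the left side is almost surely Lipschitz in $q$. By considering rational $q$, we see that (8) holds almost surely for all $q$ at once.

View $f$ as a random element of the space of continuous functions with locally uniform convergence. This space is separable and metrizable, so $f$ almost surely lies in the support of its law. It therefore suffices to prove viability for each non-random $\bar f$ in this support that satisfies (H). For non-random coefficients, simply $\bar f=f$. Fix $t$ and $x\in K(t)$.

*Smooth drivers.* Let $g\in C^1$ and $z_s=(s,g_s)$. By (H), the ordinary differential equation $Y'_s=\bar f(s,Y_s)z'_s$, $Y_t=x$, has a solution on $[t,T]$. Put

$$\varphi(s)=\operatorname{dist}(Y_s,K(s))^2.$$

Fix $s\in[t,T)$ and a point $y\in K(s)$ nearest to $Y_s$. Set $p=Y_s-y$ and $W_h=B_{s+h}-B_s-hg'_s$. The point $(s,y)$ is non-random. So by contingency, almost surely $K(s+h)$ contains a point

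$$y+hf(s,y)z'_s+\sigma(s,y)W_h+o(h)\qquad(h\downarrow0).$$

Since $|W_h|^2=O(h^{2\lambda})=o(h)$, it follows that

$$\varphi(s+h)\le\varphi(s)+2h\langle p,Y'_s-f(s,y)z'_s\rangle-2\langle\sigma(s,y)^{\mathsf T}p,W_h\rangle+o(h).$$

The last inner product is nonnegative along some sequence $h\downarrow0$. This is trivial if $\sigma(s,y)^{\mathsf T}p=0$, and follows from (8) otherwise. Hence, almost surely,

$$D_+\varphi(s):=\liminf_{h\downarrow0}\frac{\varphi(s+h)-\varphi(s)}h\le2\langle p,Y'_s-f(s,y)z'_s\rangle.$$

Only $f$ is random in this inequality, and the inequality is a closed condition on $f$. It therefore holds for $\bar f$. As $\bar f$ is locally Lipschitz in space, there is $L\ge0$, independent of $s$, such that

$$D_+\varphi(s)\le L\varphi(s)\qquad\text{whenever }\varphi(s)\le1.$$

Let $\psi(r)=\eta e^{(L+1)r}$, with $\eta>0$ so small that $\psi\le1$ on $[0,T]$. Given $s_1\in[t,T]$, let $s$ be the supremum of the set $\{r\in[t,s_1]:\varphi(r)\le\psi(r)\}$, which contains $t$. Left-closedness, applied to a convergent subsequence of nearest points, gives $\varphi(s)\le\psi(s)$. If $s<s_1$, then $D_+\varphi(s)\le L\psi(s)<\psi'(s)$ produces a later time in the set, which is impossible. So $\varphi(s_1)\le\psi(s_1)$. Letting $\eta\to0$ gives $Y_{s_1}\in K(s_1)$.

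*General drivers.* Extend $g\in C^\lambda$ by constants and mollify it. This gives smooth $g^n\to g$ uniformly, with $[g^n]_\lambda\le[g]_\lambda$. We have just found a $0$-path on $[t,T]$ for each $g^n$. The constants in (4), (5) and Lemma 1 are uniform in $n$, and the Riemann sums in the proof of Lemma 2 still converge. That proof therefore gives a $0$-path on $[t,T]$ for $g$. ∎
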